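\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the nonexistence of self-similar acute tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simplex is \emph{self-similar} (or a \emph{gentile}) if it can be cut into $r\ge 2$ simplices similar to it, not necessarily of equal size. Every triangle is self-similar, but all known self-similar tetrahedra have a right dihedral angle. Haverkort showed that a tetrahedron with all dihedral angles acute would need at least ten pieces, and conjectured that no number of pieces suffices. We prove this conjecture. More precisely, in every nonobtuse self-similar tetrahedron, some edge with the smallest dihedral angle meets an edge with a right dihedral angle. We also show that an acute tetrahedron cannot be cut into small pieces that are merely close to it in shape.
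\end{abstract}

\section{Introduction}

A \emph{tiling} of a compact set $X$, in $\R^d$ or in the unit sphere, is a finite family of closed sets, the \emph{tiles}, that have nonempty, pairwise disjoint interiors and union $X$. A simplex $T$ is an \emph{$r$-gentile} if it has a tiling by $r$ simplices similar to $T$, and an \emph{$r$-reptile} if these simplices can also be chosen mutually congruent. Mirror images are allowed throughout. We call $T$ \emph{self-similar} if it is an $r$-gentile for some $r\ge2$.

A simplex is \emph{acute} if all its dihedral angles are smaller than $\pi/2$, and \emph{nonobtuse} if none of them exceeds $\pi/2$. The subject of this paper is whether an acute tetrahedron can be self-similar.

\paragraph{Self-similar simplices.}
In the plane, self-similarity does not restrict the shape: every triangle is an $r$-gentile for $r=4$ and for all $r\ge6$~\cite{FMU}. The $r$-reptile triangles were determined by Snover, Waiveris and Williams~\cite{SWW}.

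In $\R^3$ examples are scarce. The one-parameter family of Hill tetrahedra~\cite{Hill} consists of $8$-reptiles, and Hertel~\cite{Hertel} characterized it by the existence of a standard kind of subdivision. Two further $8$-reptiles occur in the work of Liu and Joe~\cite{LJ}. Each of these tetrahedra has a right dihedral angle~\cite{Haverkort}.

On the negative side, Matou\v{s}ek and Safernov\'a~\cite{MS} proved that an $r$-reptile tetrahedron exists only if $r$ is a cube. Kyn\v{c}l and Pat\'akov\'a~\cite{KP} shortened their proof and showed that in $\R^4$ the number $r$ must be a square. These results restrict the number of tiles rather than their shape. They rely on all tiles having the same similarity ratio, which is no longer true for gentiles.

\paragraph{Acute tetrahedra.}
Acute and nonobtuse meshes are of interest in the finite element method; see the survey~\cite{BKKS}. A self-similar acute tetrahedron would give a mesh that can be refined indefinitely with a single acute shape.

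Acuteness by itself is no obstacle to refinement. Eppstein, Sullivan and \"Ung\"or~\cite{ESU} triangulated $\R^3$ by acute tetrahedra, and Kopczy\'nski, Pak and Przytycki~\cite{KPP} found a nontrivial acute triangulation of the regular tetrahedron. These constructions use several shapes. The Dehn invariant does not decide the question either, since it vanishes for some acute tetrahedra. For example, the classification of Kedlaya, Kolpakov, Poonen and Rubinstein~\cite{KKPR} contains a tetrahedron with dihedral angles $36^\circ,72^\circ,72^\circ,84^\circ,84^\circ,84^\circ$.

\paragraph{Haverkort's conjectures.}
Haverkort~\cite{Haverkort} proved that no acute tetrahedron is an $r$-gentile for $2\le r<10$. Combining this with~\cite{MS}, he excluded acute $r$-reptiles for $2\le r<27$. He then stated three conjectures of increasing strength: no acute tetrahedron is a reptile; no acute tetrahedron is a gentile; and every gentile tetrahedron has a right dihedral angle. We prove the second conjecture, and with it the first.

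\begin{theorem}\label{t:acute}
No acute tetrahedron is self-similar.
\end{theorem}

The proof also locates the right angle that must be present. Call an edge of a tetrahedron \emph{sharpest} if no other edge has a smaller dihedral angle.

\begin{theorem}\label{t:nonobtuse}
Every nonobtuse self-similar tetrahedron has a sharpest edge that shares a vertex with an edge of dihedral angle $\pi/2$.
\end{theorem}

Unlike the algebraic obstructions of~\cite{KP,MS}, the one found here survives small perturbations of the tiles. Call two tetrahedra \emph{$\eps$-similar} if their vertices can be matched so that corresponding dihedral angles differ by less than $\eps$.

\begin{theorem}\label{t:stable}
For every acute tetrahedron $T$ there is an $\eps>0$ such that $T$ has no tiling by tetrahedra that have diameter less than $\eps$ and are $\eps$-similar to $T$.
\end{theorem}

Theorem~\ref{t:acute} is the third conjecture restricted to nonobtuse tetrahedra. We do not settle the rest of that conjecture.

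\begin{problem}[Haverkort~\cite{Haverkort}]
Is there a self-similar tetrahedron with an obtuse dihedral angle and no right one?
\end{problem}

Nor do we decide whether congruent copies of an acute tetrahedron can tile the whole space; see~\cite{ESU,KP}.

\paragraph{New ingredients.}
The framework comes from Kyn\v{c}l and Pat\'akov\'a~\cite[Section~4]{KP}, who built on the indivisible angles of~\cite{MS}. A self-similar simplex forces a tiling of the spherical lune of its smallest angle. That angle cannot be split, so one tile fills a corner of the lune, and one then asks which tile can come next. In~\cite{KP} the lune is tiled by copies of a single triangle. Here there may be four different triangles, one for each vertex of the tetrahedron.

Haverkort~\cite{Haverkort} also works with lunes. He shows that an acute lune cannot be cut into fewer than ten acute triangles, and gives an example with ten. So acuteness of the triangles is not enough, and we have to use the fact that they come from one tetrahedron. We do this through a lower bound on their altitudes (Lemma~\ref{l:altitude}), an elementary estimate in the spirit of Fiedler's work on nonobtuse simplices~\cite{Fiedler}. It shows that the corner tile has a single neighbor across the lune, and that every choice of this neighbor leaves a gap too narrow to fill.

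\section{Basic notions and facts about tetrahedra and spherical triangles}

\subsection{Spherical triangles and lunes}

Spherical triangles lie on the unit sphere and have all angles and sides smaller than $\pi$. In this subsection $\T$ is a triangle with angles $\varphi_1,\varphi_2,\varphi_3$ and opposite sides $a_1,a_2,a_3$. The \emph{altitude} $h_1\in(0,\pi/2]$ is the distance from the first vertex to the great circle containing the opposite side. We use the following formulas, which can be found in~\cite{Todhunter}.

\begin{lemma}\label{l:facts}
For every numbering of the vertices of $\T$, the following hold.
\begin{enumerate}
\item[\rm(a)] The area of $\T$ is $\varphi_1+\varphi_2+\varphi_3-\pi$; in particular, this number is positive.
\item[\rm(b)] $\cos\varphi_1=\sin\varphi_2\sin\varphi_3\cos a_1-\cos\varphi_2\cos\varphi_3$.
\item[\rm(c)] $\varphi_1<\varphi_2$ if and only if $a_1<a_2$.
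\item[\rm(d)] $\sin h_1=\sin a_2\sin\varphi_3=\sin a_3\sin\varphi_2$.
\item[\rm(e)] If $\varphi_3=\pi/2$ and $\varphi_1,\varphi_2<\pi/2$, then $\tan a_1=\sin a_2\tan\varphi_1$.
\end{enumerate}
\end{lemma}

In a nonobtuse triangle, a side can be compared with the opposite angle in both directions.

\begin{lemma}\label{l:sides}
Suppose that $\varphi_1,\varphi_2,\varphi_3\le\pi/2$.
\begin{enumerate}
\item[\rm(a)] We have $a_1\le\varphi_1$, with strict inequality if $\varphi_2,\varphi_3<\pi/2$.
\item[\rm(b)] If $h_1\ge\pi/6$, then $a_1\ge\varphi_1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:facts}(b),
\[
\cos a_1=\frac{\cos\varphi_1+\cos\varphi_2\cos\varphi_3}{\sin\varphi_2\sin\varphi_3}\ge\cos\varphi_1+\cos\varphi_2\cos\varphi_3,
\]
which gives (a).

If $\T$ has at least two right angles, the same formula gives $a_1=\varphi_1$ or $a_1=\pi/2$, and (b) holds. Otherwise the altitude from the first vertex is either a side of $\T$ or cuts $\T$ in two. In both cases $\T$ is the union of one or two right triangles with a leg $h_1$, and their other angles are acute. Let $u$ be the angle of one of them at the first vertex and let $s$ be the opposite leg. By Lemma~\ref{l:facts}(e),
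\[
\tan s=\sin h_1\tan u\ge\tfrac12\tan u\ge\tan(u/2).
\]
So $s\ge u/2$, and summing over the right triangles gives (b).
\end{proof}

For $0<\alpha<\pi$, an \emph{$\alpha$-lune} is the region between two great half-circles with common endpoints that meet at angle $\alpha$. The half-circles are its \emph{sides} and their endpoints are its \emph{poles}. Following~\cite{KP}, we say that a triangle in the lune is \emph{corner-filling} if one of its vertices is a pole and its angle there is $\alpha$. The other two vertices then lie in the interiors of the two sides of the lune.

\subsection{Vertex figures}

Let $T$ be a tetrahedron with vertices $v_1,v_2,v_3,v_4$. Write $\theta_{ij}$ for the dihedral angle at the edge $v_iv_j$, and $e_{ij}$ for the unit vector pointing from $v_i$ to $v_j$. For $\{i,j,k,l\}=\{1,2,3,4\}$, the \emph{vertex figure} $\V_i$ is the spherical triangle with vertices $e_{ij},e_{ik},e_{il}$. Its angle at $e_{ij}$ is $\theta_{ij}$, and the length of its side $e_{ij}e_{ik}$ is the face angle $\angle v_jv_iv_k$. Similar tetrahedra have congruent vertex figures.

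The next lemma relates a vertex figure to the three dihedral angles that do not occur in it.

\begin{lemma}\label{l:altitude}
Let $T$ be nonobtuse, let $\{i,j,k,l\}=\{1,2,3,4\}$, and let $h$ be the altitude of $\V_i$ from the vertex $e_{ij}$. Then
\[
\sin h\ge\cos\theta_{kl}.
\]
\end{lemma}

\begin{proof}
Let $n$ be the outer unit normal of the face $v_jv_kv_l$. The scalar product of $n$ with the inner unit normal of any other face is the cosine of a dihedral angle, so it is nonnegative. Hence $n$ lies in the cone of $T$ at $v_i$, that is,
\[
n=\lambda_je_{ij}+\lambda_ke_{ik}+\lambda_le_{il}\qquad\text{with }\lambda_j,\lambda_k,\lambda_l\ge0.
\]
By Lemma~\ref{l:sides}(a), the sides of $\V_i$ have length at most $\pi/2$. So the three vectors on the right have nonnegative mutual scalar products, and $1=|n|^2\ge\lambda_j^2$.

Let $m$ be the inner unit normal of the face $v_iv_kv_l$. It is orthogonal to $e_{ik}$ and $e_{il}$, and $\langle m,e_{ij}\rangle=\sin h$. Therefore $\cos\theta_{kl}=\langle m,n\rangle=\lambda_j\sin h\le\sin h$.
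\end{proof}

\section{The lune of the smallest dihedral angle}\label{s:lune}

All three theorems will follow from one statement about the sphere.

\begin{proposition}\label{p:lune}
Let $T$ be a nonobtuse tetrahedron. Suppose that $v_1v_2$ is a sharpest edge, with dihedral angle $\alpha$, and that $\theta_{13},\theta_{14},\theta_{23},\theta_{24}$ are acute. Let $v_1$ and $v_2$ be numbered so that
\[
\angle v_3v_1v_4\le\angle v_3v_2v_4 .
\]
Then the $\alpha$-lune has no tiling by congruent copies of $\V_1,\V_2,\V_3,\V_4$ in which a copy of $\V_1$ is corner-filling, with $e_{12}$ at a pole.
\end{proposition}

Suppose for contradiction that there is such a tiling. Put
\[
\beta=\theta_{13},\qquad \gamma=\theta_{14},\qquad \delta=\theta_{23},\qquad x=\angle v_3v_1v_4 .
\]
Let $ABC$ be the corner-filling copy of $\V_1$, with angles $\alpha,\beta,\gamma$ at $A,B,C$, respectively. Its side $BC$ runs across the lune and has length $x$. Lemmas~\ref{l:facts}(a) and~\ref{l:sides}(a) give
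\begin{equation}\label{e:corner}
\beta+\gamma>\pi-\alpha\qquad\text{and}\qquad x<\alpha .
\end{equation}
Note also that every angle of every tile lies between $\alpha$ and $\pi/2$.

The proof has three steps.
\begin{itemize}
\item We bound the angles that the tiles beyond $BC$ can have at $B$ and $C$.
\item We show that $BC$ is a side of a single tile beyond it.
\item We exclude every type and position of that tile.
\end{itemize}

\subsection{The two gaps}

The great circle through $B$ and $C$ meets the lune exactly in the arc $BC$. Consider a tile other than $ABC$ that contains a subarc of $BC$. It is convex and does not overlap $ABC$, so it has a side on this great circle. Since the tile lies in the lune, that side is contained in $BC$. Thus $BC$ is subdivided into whole sides of tiles lying beyond it. Let $\varphi$ be the angle at $B$ of the first of these tiles, and let $\psi$ be the angle at $C$ of the last one.

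\begin{lemma}\label{l:gaps}
We have $\alpha\le\pi/3$, and
\begin{equation}\label{e:gaps}
\beta+\varphi\le\pi-\alpha,\qquad \gamma+\psi\le\pi-\alpha .
\end{equation}
\end{lemma}

\begin{proof}
The lune has a straight angle at $B$, and the tile $ABC$ takes up part of it. So every tile containing $B$ has a vertex there, and the angles of these tiles add up to $\pi$. Since $\beta<\pi/2$ and $\varphi\le\pi/2$, the angles $\beta$ and $\varphi$ leave a gap. The gap contains at least one more angle, which is at least $\alpha$. This gives the first inequality in~\eqref{e:gaps}, and also $3\alpha\le\pi$. The argument at $C$ is the same.
\end{proof}

\subsection{The neighbor of the corner tile}

\begin{lemma}\label{l:single}
The arc $BC$ is a side of a single tile $\T$ other than $ABC$.
\end{lemma}

\begin{proof}
It is enough to show that every side of every vertex figure is longer than $x/2$.

In $\V_1$ and $\V_2$ the angle $\alpha$ is a smallest angle. By Lemma~\ref{l:facts}(c), their shortest sides have lengths $\angle v_3v_1v_4=x$ and $\angle v_3v_2v_4\ge x$, respectively.

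Let $h$ be the altitude of $\V_3$ from $e_{34}$. Lemmas~\ref{l:altitude} and~\ref{l:gaps} give $\sin h\ge\cos\alpha\ge1/2$, so $h\ge\pi/6$. The two sides of $\V_3$ at $e_{34}$ therefore have length at least $\pi/6\ge\alpha/2$. By Lemma~\ref{l:sides}(b), the third side has length at least $\theta_{34}/2\ge\alpha/2$. Finally, $\alpha/2>x/2$ by~\eqref{e:corner}. The same reasoning applies to $\V_4$.
\end{proof}

So $\varphi$ and $\psi$ are two angles of one triangle $\T$. Exchanging the names of $v_3$ and $v_4$, and with them those of $B$ and $C$, preserves all our assumptions. We may therefore assume that $\T$ is a copy of $\V_1$, $\V_2$ or $\V_3$. Three cases remain.
\begin{enumerate}
\item[(A)] $\T$ is a copy of $\V_1$ or $\V_2$.
\item[(B)] $\T$ is a copy of $\V_3$, and $BC$ is the side opposite to $e_{34}$.
\item[(C)] $\T$ is a copy of $\V_3$, and $BC$ is a side ending at $e_{34}$.
\end{enumerate}

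\subsubsection{Case (A): a copy of $\V_1$ or $\V_2$}

No side of $\V_1$ or $\V_2$ is shorter than $x$. Hence $BC$ is a shortest side of $\T$, and the angle opposite to it equals $\alpha$. By Lemma~\ref{l:facts}(a), $\varphi+\psi>\pi-\alpha$. Together with~\eqref{e:corner}, this gives $\beta+\gamma+\varphi+\psi>2\pi-2\alpha$, contrary to~\eqref{e:gaps}.

\subsubsection{Case (B): the side of $\V_3$ opposite to $e_{34}$}

Here the angles $\varphi$ and $\psi$ are $\beta$ and $\delta$ in some order. By~\eqref{e:corner} and~\eqref{e:gaps}, $\psi\ne\beta$. So $\varphi=\beta$ and $\psi=\delta$, and we get
\begin{equation}\label{e:caseB}
\beta\le\frac{\pi-\alpha}2,\qquad \delta\le\pi-\alpha-\gamma,\qquad \gamma>\pi-\alpha-\beta\ge\frac{\pi-\alpha}{2}\ge\frac\pi3 .
\end{equation}

We now apply Lemma~\ref{l:altitude} to the corner tile. Let $p$ be the length of $AC$, and let $h$ be the altitude of $ABC$ from $C$. By Lemma~\ref{l:facts}(b),
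\[
w:=\sin\alpha\cos p=\frac{\cos\beta+\cos\alpha\cos\gamma}{\sin\gamma}.
\]
By Lemma~\ref{l:facts}(d), $\sin h=\sin\alpha\sin p$, so $\sin^2h+w^2=\sin^2\alpha$. The vertex $C$ corresponds to $e_{14}$, and Lemma~\ref{l:altitude} gives $\sin h\ge\cos\delta\ge0$. Thus $\cos^2\delta+w^2\le\sin^2\alpha$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:upper}
\cos\delta+w\sin\gamma\le\sin\alpha\,\sqrt{1+\sin^2\gamma}.
\end{equation}

On the other hand, the first two inequalities in~\eqref{e:caseB} give
\begin{align*}
w\sin\gamma&\ge\sin(\alpha/2)+\cos\alpha\cos\gamma,\\
\cos\delta&\ge\sin\alpha\sin\gamma-\cos\alpha\cos\gamma .
\end{align*}
Adding these and using $\sin(\alpha/2)>\frac12\sin\alpha$, we obtain
\begin{equation}\label{e:lower}
\cos\delta+w\sin\gamma>\sin\alpha\left(\sin\gamma+\tfrac12\right).
\end{equation}
Inequalities~\eqref{e:upper} and~\eqref{e:lower} imply $(\sin\gamma+\frac12)^2<1+\sin^2\gamma$, that is, $\sin\gamma<3/4$. This is impossible, since $\pi/3<\gamma<\pi/2$.

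\subsubsection{Case (C): a side of $\V_3$ ending at $e_{34}$}

One of $\varphi,\psi$ is now $\theta_{34}$; call the other one $\sigma$. By Lemma~\ref{l:facts}(d), the altitude of $\V_3$ from $e_{34}$ has sine $\sin x\sin\sigma$. Lemma~\ref{l:altitude} gives
\begin{equation}\label{e:first}
\cos\alpha\le\sin x\sin\sigma .
\end{equation}

Put $\tau=\beta+\gamma-\pi/2$, so that $0<\tau<\pi/2$. Since $\cos\beta\cos\gamma>0$ and $\cos x<1$, Lemma~\ref{l:facts}(b) for the triangle $ABC$ gives
\begin{equation}\label{e:second}
\cos\alpha<(\sin\beta\sin\gamma-\cos\beta\cos\gamma)\cos x=\cos x\sin\tau .
\end{equation}
Multiply~\eqref{e:first} by~\eqref{e:second}, and use $2\sin x\cos x\le1$ and $2\sin\sigma\sin\tau\le1-\cos(\sigma+\tau)$. The result is
\begin{equation}\label{e:product}
4\cos^2\alpha<1-\cos(\sigma+\tau).
\end{equation}
The right-hand side is at most $2$, so $\alpha>\pi/4$.

Adding the two inequalities in~\eqref{e:gaps} and using $\theta_{34}\ge\alpha$, we get
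\[
\sigma+\tau\le\frac{3\pi}2-3\alpha<\pi .
\]
Hence $\cos(\sigma+\tau)\ge\cos(3\pi/2-3\alpha)=-\sin3\alpha$, and~\eqref{e:product} yields
\[
4\cos^2\alpha-1<\sin3\alpha=(4\cos^2\alpha-1)\sin\alpha .
\]
But $4\cos^2\alpha-1\ge0$ because $\alpha\le\pi/3$, so this inequality cannot hold.

All three cases are contradictory, and Proposition~\ref{p:lune} is proved.\qed

\section{The proofs of Theorems~\ref{t:acute}, \ref{t:nonobtuse} and~\ref{t:stable}}

\subsection{From tetrahedra to lunes}

To apply Proposition~\ref{p:lune} we need a prescribed vertex figure in the corner of the lune. We therefore look for a tile with an edge in the interior of an edge of $T$, so that both its endpoints are available.

\begin{lemma}\label{l:reduction}
Let $f$ be an edge of a tetrahedron $T$, with length $\ell$ and dihedral angle $\alpha$. Consider a tiling of $T$ by tetrahedra whose diameters are less than $\ell/3$ and whose dihedral angles are greater than $\alpha/2$. Then some tile $S$ has an edge $e$, with dihedral angle $\alpha$, in the relative interior of $f$.

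Moreover, let $q$ be either endpoint of $e$. Then the vertex figures of the tiles at $q$ tile an $\alpha$-lune. The figure of $S$ is corner-filling, with the direction of $e$ at a pole.
\end{lemma}

\begin{proof}
Near a relative interior point $y$ of $f$, the tetrahedron $T$ is a wedge of angle $\alpha$. Every segment of $T$ with $y$ in its relative interior lies in $f$. So a tile containing $y$ either has a vertex at $y$, or has $y$ in the relative interior of an edge contained in $f$.

Choose $y$ in the middle third of $f$ so that it is not a vertex of any tile. The dihedral angles of the tiles at $y$ add up to $\alpha$, and each exceeds $\alpha/2$. Hence there is just one such tile $S$, and its edge $e$ through $y$ has dihedral angle $\alpha$. By the bound on the diameters, $e$ lies in the relative interior of $f$.

Let $q$ be an endpoint of $e$. Suppose that $q$ lies in the relative interior of an edge of another tile. That edge shares a segment with $e$, and along this segment the two tiles would occupy an angle greater than $\alpha$, which is impossible. So every tile containing $q$ has a vertex at $q$. Intersecting the tiling with a small sphere centered at $q$ gives the required tiling of the lune.
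\end{proof}

\subsection{Similar tiles}

\begin{proof}[Proof of Theorems~\ref{t:acute} and~\ref{t:nonobtuse}]
Let $T$ be nonobtuse and self-similar, and let $\alpha$ be its smallest dihedral angle. Each of the finitely many tiles has smaller volume than $T$, so its similarity ratio is less than $1$. By subdividing the tiles repeatedly in the same way, we obtain tilings of $T$ by similar copies of arbitrarily small diameter.

Apply Lemma~\ref{l:reduction} to such a tiling and a sharpest edge $f$. A similarity from $S$ to $T$ maps $e$ to a sharpest edge of $T$. Call this edge $v_1v_2$, with the endpoints numbered so that $\angle v_3v_1v_4\le\angle v_3v_2v_4$. At the endpoint of $e$ corresponding to $v_1$, we get a tiling of the $\alpha$-lune by copies of $\V_1,\dots,\V_4$. In this tiling a copy of $\V_1$ is corner-filling, with $e_{12}$ at a pole.

By Proposition~\ref{p:lune}, the angles $\theta_{13},\theta_{14},\theta_{23},\theta_{24}$ cannot all be acute. Since $T$ is nonobtuse, one of them equals $\pi/2$. This proves Theorem~\ref{t:nonobtuse}, and Theorem~\ref{t:acute} follows.
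\end{proof}

\subsection{Nearly similar tiles}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
Suppose that for a sequence $\eps_n\to0$, the acute tetrahedron $T$ has tilings by $\eps_n$-similar tetrahedra of diameter less than $\eps_n$. For every tile, fix a matching of its vertices with those of $T$ as in the definition of $\eps_n$-similarity. Let $f$ be a sharpest edge of $T$, with dihedral angle $\alpha$.

For large $n$, Lemma~\ref{l:reduction} gives a tile $S_n$ and an edge $e_n$ of $S_n$ with dihedral angle $\alpha$. Passing to a subsequence, we may assume that $e_n$ is always matched with the same edge $v_1v_2$ of $T$. Then $|\theta_{12}-\alpha|<\eps_n$ for all $n$, so $\theta_{12}=\alpha$. Number the endpoints so that $\angle v_3v_1v_4\le\angle v_3v_2v_4$, and consider the tiling of the $\alpha$-lune at the vertex of $S_n$ matched with $v_1$.

The angles of each triangle in this tiling are within $\eps_n$ of those of some $\V_i$. By Lemma~\ref{l:facts}(a), the areas of the triangles are bounded away from zero for large $n$, so their number is bounded. After passing to a further subsequence, the number of triangles is constant, each of them approximates a fixed $\V_i$, and all their vertices converge.

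By Lemma~\ref{l:facts}(b), the sides of a triangle depend continuously on its angles. So every limit triangle is congruent to one of $\V_1,\dots,\V_4$. The limit triangles cover the lune and have disjoint interiors. One of them is a corner-filling copy of $\V_1$ with $e_{12}$ at a pole, which contradicts Proposition~\ref{p:lune}.
\end{proof}

\section{A few remarks about dimension $d\ge4$}

Theorem~\ref{t:acute} has a consequence in every dimension. By the \emph{internal angle} of a simplex at a face we mean the fraction of a small ball, centered at a relative interior point of the face, that lies in the simplex. We use Fiedler's result that every face of an acute simplex is acute~\cite{Fiedler}; see also~\cite{BKKS}.

\begin{corollary}\label{c:higher}
Let $S$ be an acute $d$-dimensional simplex with $d\ge4$. Suppose that the three-dimensional faces at which the internal angle of $S$ is smallest are all similar to one another. Then $S$ is not self-similar. In particular, an acute five-dimensional simplex whose smallest dihedral angle occurs only once is not self-similar.
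\end{corollary}

\begin{proof}
Let $F$ be one of these faces. Suppose that $S$ is self-similar, and tile it by similar copies of diameter less than that of $F$. Since $F$ is a face of $S$, every tile that meets $F$ does so in one of its own faces.

Take a relative interior point of $F$ that lies in no face of dimension at most $2$ of any tile. Every tile containing this point has it in the relative interior of a three-dimensional face. The internal angles of the tiles at these faces add up to the internal angle of $S$ at $F$. By minimality there is only one such tile, and its face again has the smallest internal angle, so it is similar to $F$.

Hence the acute tetrahedron $F$ is tiled by smaller tetrahedra similar to $F$, contrary to Theorem~\ref{t:acute}.
\end{proof}

We do not know how to remove the assumption on the faces. The reduction to a lune works in any dimension, with one spherical triangle for each triple of facets. In a tetrahedron, every triple of facets includes at least one of the two facets at a sharpest edge, and this is what allows Lemma~\ref{l:altitude} to bound the sides of the triangles from below. For $d\ge4$ there are triples that avoid both facets of the smallest dihedral angle. The corresponding triangles can be arbitrarily small, so the proof of Lemma~\ref{l:single} breaks down.

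\begin{problem}
Is there a self-similar acute simplex in some dimension $d\ge4$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BKKS}
J. Brandts, S. Korotov, M. K\v{r}\'{\i}\v{z}ek and J. \v{S}olc, On nonobtuse simplicial partitions, \emph{SIAM Rev.} \textbf{51} (2009), 317--335.

\bibitem{ESU}
D. Eppstein, J. M. Sullivan and A. \"Ung\"or, Tiling space and slabs with acute tetrahedra, \emph{Comput. Geom.} \textbf{27} (2004), 237--255.

\bibitem{Fiedler}
M. Fiedler, \"Uber qualitative Winkeleigenschaften der Simplexe, \emph{Czechoslovak Math. J.} \textbf{7} (1957), 463--478.

\bibitem{FMU}
R. W. Freese, A. K. Miller and Z. Usiskin, Can every triangle be divided into $n$ triangles similar to it?, \emph{Amer. Math. Monthly} \textbf{77} (1970), 867--869.

\bibitem{Haverkort}
H. Haverkort, No acute tetrahedron is an 8-reptile, \emph{Discrete Math.} \textbf{341} (2018), 1131--1135; arXiv:1508.03773.

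\bibitem{Hertel}
E. Hertel, Self-similar simplices, \emph{Beitr\"age Algebra Geom.} \textbf{41} (2000), 589--595.

\bibitem{Hill}
M. J. M. Hill, Determination of the volumes of certain species of tetrahedra, \emph{Proc. London Math. Soc.} \textbf{27} (1896), 39--53.

\bibitem{KKPR}
K. S. Kedlaya, A. Kolpakov, B. Poonen and M. Rubinstein, Space vectors forming rational angles, arXiv:2011.14232.

\bibitem{KPP}
E. Kopczy\'nski, I. Pak and P. Przytycki, Acute triangulations of polyhedra and $\R^n$, \emph{Combinatorica} \textbf{32} (2012), 85--110.

\bibitem{KP}
J. Kyn\v{c}l and Z. Pat\'akov\'a, On the nonexistence of $k$-reptile simplices in $\R^3$ and $\R^4$, arXiv:1602.04668.

\bibitem{LJ}
A. Liu and B. Joe, On the shape of tetrahedra from bisection, \emph{Math. Comp.} \textbf{63} (1994), 141--154.

\bibitem{MS}
J. Matou\v{s}ek and Z. Safernov\'a, On the nonexistence of $k$-reptile tetrahedra, \emph{Discrete Comput. Geom.} \textbf{46} (2011), 599--609.

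\bibitem{SWW}
S. L. Snover, C. Waiveris and J. K. Williams, Rep-tiling for triangles, \emph{Discrete Math.} \textbf{91} (1991), 193--200.

\bibitem{Todhunter}
I. Todhunter, \emph{Spherical Trigonometry}, 5th ed., Macmillan, London, 1886.

\end{thebibliography}

\end{document}
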